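\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\let\epsilon\varepsilon
\let\phi\varphi
\let\theta\vartheta
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dalpha}{\partial^\alpha}
\newcommand{\am}{{|\alpha|}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Sharp weighted analyticity of Hartree-Fock eigenfunctions}
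\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact weighted analytic regularity of the solutions to a class of nonlinear eigenvalue problems with point singularities, which contains the Hartree-Fock equations. Suppose that the derivatives of order $k$ of the potential are bounded by $CA^kk!\,r^{\epsilon-2-k}$, where $r$ is the distance from the singularity, $A>1$, and $\epsilon>0$. Then, near the singularity, the derivatives of order $k>\epsilon$ of the eigenfunctions are bounded by $C'A^kk!\,k^{-2}r^{\epsilon-k}$, with the same $\epsilon$ and the same $A$. A converse shows that nothing is lost in this estimate.

We also find the optimal exponents for critical potentials ($\epsilon=0$) and show that weighted regularity fails in general for $\epsilon<0$. The results cover nonlocal interactions and, for the Hartree-Fock equations with $\epsilon>0$, every dimension $d\geq2$.
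\end{abstract}

\maketitle

\section{Introduction}

The Hartree-Fock model replaces the many-body Schr\"odinger equation by a nonlinear system for finitely many orbitals \cite{LS}. The orbitals are analytic away from the nuclei \cite{Lewin} and have cusps at the nuclei. How fast they can be approximated depends on two quantities: the power of the distance $r$ from a nucleus that governs the blow-up of their derivatives, and the rate at which these derivatives grow with their order.

In this paper, we show that both quantities can be read off the potential. Our starting point is the theorem of Maday and Marcati \cite[Theorem 1]{MM}. They consider systems of Hartree-Fock type in dimension $d\in\{2,3\}$, coupled through Poisson equations, with a potential such that
\[
|\dalpha V|\leq C_VA_V^{\am}\am!\,r^{\epsilon-2-\am},\qquad 0<\epsilon<1 .
\]
Assuming that the solution is unique, they prove that for each $\eta<\epsilon$ there is some $A$ such that $|\dalpha\phi_i|\leq A^{\am+1}\am!\,r^{\eta-\am}$ for $\am\geq1$. We prove that, if $A_V>1$, every solution satisfies
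\begin{equation}\label{eq:intro}
|\dalpha\phi_i|\leq C\,\frac{A_V^{\am}\am!}{(\am+1)^2}\,r^{\epsilon-\am},\qquad \am>\epsilon,
\end{equation}
near the singular points. Thus the endpoint $\eta=\epsilon$ is attained, the growth constant is that of the potential, and the Hessian of $\phi_i$ obeys the very estimate assumed for $V$. Conversely, unless all the orbitals vanish at the singular point, any improvement of the exponent, of the growth constant, or of the power of $\am+1$ in \eqref{eq:intro} forces the same improvement for $V$.

We also identify the range of validity of such estimates. Inequality \eqref{eq:intro} holds for all $\epsilon>0$, and it has a sharp counterpart for $\epsilon=0$, with no smallness assumption on $V$. For $\epsilon<0$, weighted regularity fails in general and persists for strongly repulsive potentials. With arbitrary coupling coefficients, the result for the Poisson system holds for $2\leq d\leq6$ and is false for $d\geq7$; with the Hartree-Fock coefficients, \eqref{eq:intro} holds for all $d\geq2$. Finally, the Poisson equations may be replaced by convolution with a general weighted analytic kernel.

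Weighted analytic regularity for linear problems in polygons and polyhedra is developed in \cite{CDN}, and for linear and nonlinear Schr\"odinger equations in \cite{MMa,MMb}. When both the potential and the interaction are Coulombic and $d=3$, the behavior at the nuclei is known: after the asymptotic analysis of \cite{FSS}, it was shown in \cite{FHHS} that each orbital has the form $\phi^{(1)}+r\phi^{(2)}$ with analytic $\phi^{(1)},\phi^{(2)}$. We claim nothing new in that case. The proof in \cite{FHHS} rests on the Kustaanheimo-Stiefel transform and does not apply to the potentials of \cite{MM}. For the planar Hartree model with interaction $1/|x|$, which is not a Poisson system, smoothness away from the nuclei and H\"older continuity at the nuclei are proved in \cite{Cazalis}. Weighted estimates of each fixed order for many-body eigenfunctions are given in \cite{ACN,FS}; for regularity and asymptotics with inverse square potentials, see \cite{FFT,HLNU}.

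The proof in \cite{MM}, like that in \cite{DFSS}, uses elliptic estimates on nested balls and loses a constant factor with each derivative. We estimate all the derivatives of a convolution at once, through a change of variables that shares them between the kernel and the density. Deforming the domain of integration in a potential goes back to Hopf \cite{Hopf}, and our change of variables is of the type introduced by Hunziker \cite{Hunziker} and used by Jecko \cite{Jecko} to prove analyticity of electronic densities. For domains of holomorphy of solutions to linear equations, see \cite{KL}. The point here is that a conical profile with a suitable slope preserves the growth constant exactly and gains a power of the order of differentiation. Such powers are a classical device in majorant arguments \cite{Friedman}, where they are paid for by enlarging the growth constant.

After describing some consequences and fixing the notation, we introduce the equations in Section \ref{sec:HF}. Section \ref{sec:main} contains the main result, Theorem \ref{th:main}, its complements, their proofs, and the examples showing optimality. Auxiliary facts are collected in Appendix \ref{app}.

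\subsection{Consequences of the sharp estimates}
The hypothesis on $V$ makes its Taylor series at $x$ converge for increments $t$ with $\sum_i|t_i|<r(x)/A_V$. By \eqref{eq:intro}, near a singular point the Taylor series of the orbitals converge absolutely on the closure of that set. The nonlinearity therefore does not reduce this region of convergence. The weight exponent and the growth constant are also the parameters that enter the error analysis of $hp$ methods on geometric meshes \cite{SSW,MMa,MMb}; close to the nuclei, they are now known before the solution is computed. Finally, estimate \eqref{eq:relative} below transfers vanishing at a nucleus, or exponential decay at infinity, from the orbitals to all their derivatives.

\subsection{Notation}
Throughout, $d\geq2$, $\N_0=\{0,1,\dots\}$, $B_R(x)$ is the open ball of radius $R$ and center $x$, and $B_R=B_R(0)$. We write $G$ for the standard fundamental solution of $-\Delta$. Vectors carry the Euclidean norm and matrices the operator norm. For $k\in\N_0$, let
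\[
T_kv(x)=\frac1{k!}\max_{\am=k}|\dalpha v(x)| .
\]
Since $\sum_{\beta\leq\alpha,\,|\beta|=j}\binom\alpha\beta=\binom{\am}{j}$, Leibniz's rule gives
\begin{equation}\label{eq:leibniz}
T_k(vw)\leq\sum_{j=0}^kT_jv\;T_{k-j}w .
\end{equation}
For $0<t\leq1/8$, we set
\[
\omega_\gamma(t)=t^\gamma\ \text{ if }\gamma<0,\qquad \omega_0(t)=|\log t|,\qquad \omega_\gamma(t)=1\ \text{ if }\gamma>0 .
\]
Constants denoted by $C$ may change from line to line. They never depend on the order of differentiation, nor on the point or the ball under consideration.

\section{The Hartree-Fock equations}\label{sec:HF}

Let $\fC\subset\R^d$ be a nonempty, possibly infinite, set of points at mutual distance at least $4D$. Decreasing $D$, we assume that $0<D\leq1/8$. Let $V:\R^d\setminus\fC\to\R$ be continuous. In suitable units, the Hartree-Fock equations with interaction $W$ read
\begin{equation}\label{eq:HF}
(-\Delta+V)\phi_i+\sum_{j=1}^N(W*\phi_j^2)\,\phi_i-\sum_{j=1}^N\big(W*(\phi_i\phi_j)\big)\phi_j=\lambda_i\phi_i,\qquad i=1,\dots,N.
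\end{equation}
For a molecule, $\fC$ is finite, $W(x)=1/|x|$, and $V$ is $V_C(x)=-\sum_{\fc\in\fC}Z_\fc/|x-\fc|$.

Following \cite{MM}, we study the more general system
\begin{equation}\label{eq:system}
(-\Delta+V)\phi_i+\sum_{j,a,b=1}^Nc^{ij}_{ab}\,u_{ab}\,\phi_j=\lambda_i\phi_i,\qquad i=1,\dots,N,
\end{equation}
with arbitrary real $c^{ij}_{ab}$ and $\lambda_i$. We allow two couplings. The first is that of \cite{MM}:
\begin{equation}\tag{P}\label{eq:P}
u_{ab}\in L^1_{\mathrm{loc}}(\R^d),\qquad-\Delta u_{ab}=4\pi\phi_a\phi_b\quad\text{in }\R^d .
\end{equation}
In this case we put $W=4\pi G$, $s=\max(d-2,1)$, and $A_W=1$. The second is
\begin{equation}\tag{W}\label{eq:W}
u_{ab}=W*(\phi_a\phi_b),\qquad T_kW(z)\leq C_WA_W^k\min(|z|,1)^{-s-k}\quad(z\neq0,\ k\in\N_0),
\end{equation}
for some real kernel $W$, with $0<s<d$ and $A_W\geq1$. By Lemma \ref{lem:kernels}, the Riesz kernel $|z|^{-s}$ satisfies this bound for every $A_W>1$.

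A \emph{solution} is a function $\Phi=(\phi_1,\dots,\phi_N)\in H^1(\R^d)^N$ such that the products $u_{ab}\phi_j$ are locally integrable and \eqref{eq:system} holds in the sense of distributions in $\R^d\setminus\fC$. We assume neither uniqueness nor minimality, and the $\lambda_i$ may have any sign. In vector form,
\begin{equation}\label{eq:vector}
\Delta\Phi=(V+U-\Lambda)\Phi,\qquad U_{ij}=\sum_{a,b}c^{ij}_{ab}u_{ab},\qquad\Lambda=\operatorname{diag}(\lambda_i).
\end{equation}
We denote by $\cN(\Phi)$ the matrix with entries $\sum_{a,b}c^{ij}_{ab}\phi_a\phi_b$. Equations \eqref{eq:HF} correspond to the positive semidefinite matrix $\cN(\Phi)=|\Phi|^2\mathrm{Id}-\Phi\Phi^T$.

\section{Sharp weighted analyticity of eigenfunctions}\label{sec:main}

For $0<R\leq D$, we use the weight
\[
r_R(x)=\min\{\dist(x,\fC),R\}.
\]
Throughout this section, $A$ is a number with $A>A_W$. For \eqref{eq:P} and for Riesz kernels, this only means that $A>1$. Given $\epsilon\in\R$, the hypothesis on the potential is
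\begin{equation}\label{eq:V}
|\dalpha V(x)|\leq C_VA^{\am}\am!\;r_D(x)^{\min(\epsilon-2-\am,\,0)},\qquad x\notin\fC,\ \alpha\in\N_0^d .
\end{equation}
Since \eqref{eq:P} determines $u_{ab}$ only up to a harmonic function, we state the estimates on a set $S\subset\R^d$ such that
\begin{equation}\label{eq:S}
\sup_{z\in S}\ \max_{a,b}\|u_{ab}\|_{L^1(B_1(z))}<\infty .
\end{equation}
Every bounded set has this property. In case \eqref{eq:W}, or if the $u_{ab}$ are bounded, so does $S=\R^d$.

\begin{theorem}\label{th:main}
Let $\epsilon>0$, let $V$ satisfy \eqref{eq:V}, let $\Phi$ be a solution, and let $S$ satisfy \eqref{eq:S}. Assume that $s\leq4$ (in case \eqref{eq:P}, that $d\leq6$), or that $\Phi$ is bounded. Then there exist $C,R>0$ such that
\begin{equation}\label{eq:main}
|\dalpha\Phi(x)|\leq C\,\frac{A^{\am}\am!}{(\am+1)^2}\;\omega_{\epsilon-\am}\big(r_R(x)\big)
\end{equation}
for all $x\in S\setminus\fC$ and $\alpha\in\N_0^d$. The numbers $A$ and $\epsilon$ are those of \eqref{eq:V}.
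\end{theorem}

The last factor in \eqref{eq:main} equals $r_R^{\min(\epsilon-\am,0)}$, except at the single order $\am=\epsilon$ when $\epsilon$ is an integer. The converse reads as follows.

\begin{theorem}\label{th:converse}
Let $\epsilon>0$, $m\geq2$, and $\fc\in\fC$. Let $\Phi$ be a solution such that, in a punctured neighborhood of $\fc$,
\[
|\dalpha\Phi(x)|\leq C\frac{A^{\am}\am!}{(\am+1)^m}|x-\fc|^{\min(\epsilon-\am,0)}\qquad\text{for all }\alpha,
\]
and suppose that $\Phi(\fc)\neq0$. Then, in a punctured neighborhood of $\fc$,
\[
|\dalpha V(x)|\leq C\frac{A^{\am}\am!}{(\am+1)^{m-2}}|x-\fc|^{\min(\epsilon-2-\am,0)}\qquad\text{for all }\alpha .
\]
\end{theorem}

The next result covers the remaining values of $\epsilon$.

\begin{theorem}\label{th:critical}
Let $V$ satisfy \eqref{eq:V}, let $\Phi$ be a solution, and let $S$ satisfy \eqref{eq:S}. Assume that $s\leq4$ or that $\Phi$ is bounded.
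\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Let $\epsilon=0$. Let $\eta=1-d/2$ if $d\geq3$, and let $\eta<0$ be arbitrary if $d=2$. There exist $C,R>0$ such that, for all $x\in S\setminus\fC$ and all $\alpha$,
\begin{equation}\label{eq:critical}
|\dalpha\Phi(x)|\leq C\,\frac{A^{\am}\am!}{(\am+1)^2}\;r_R(x)^{\eta-\am}.
\end{equation}
\item Let $\epsilon=0$, and suppose that $V\geq\mu r_D^{-2}-Cr_D^{\epsilon'-2}$ near $\fc\in\fC$, with $\epsilon'>0$ and $\mu>-(d/2-1)^2$. Then \eqref{eq:critical} holds near $\fc$ with
\[
\eta=1-d/2+\sqrt{(d/2-1)^2+\mu}.
\]
\item Let $\epsilon<0$, and suppose that $V\geq\mu r_D^{\epsilon-2}-C$ with $\mu>0$. For each $\fc\in\fC$ there exist $\widetilde A,\kappa>0$ such that, near $\fc$ and for all $\alpha$,
\[
|\dalpha\Phi(x)|\leq \widetilde A^{\am+1}\am!\,|x-\fc|^{-\am}\exp\big(-\kappa|x-\fc|^{\epsilon/2}\big).
\]
\end{enumerate}
\end{theorem}

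For the Hartree-Fock equations themselves, Theorem \ref{th:main} requires no restriction on $s$ or $d$.

\begin{corollary}\label{cor:HF}
Let $d\geq2$, let $W\geq0$ be as in \eqref{eq:W}, and let $V$ satisfy \eqref{eq:V} with $\epsilon>0$. Then every solution to \eqref{eq:HF} satisfies \eqref{eq:main} on $\R^d\setminus\fC$. If $V=V_C$ and $W(x)=1/|x|$, then for every $A>1$ there exist $C,R>0$ such that
\[
|\dalpha\Phi(x)|\leq C\frac{A^{\am}\am!}{(\am+1)^2}\,r_R(x)^{\min(1-\am,0)},\qquad x\in\R^d\setminus\fC,\ \alpha\in\N_0^d.
\]
\end{corollary}

\begin{remark}
The hypothesis on $V$ in \cite[Theorem 1]{MM} implies \eqref{eq:V}, for $D$ small, with any $A\geq A_V$. Condition \eqref{eq:S} holds on the union of balls considered there if $\fC$ is finite, or if the $u_{ab}$ are bounded, as they are taken to be in the proof in \cite{MM}. Their weight is comparable to $r_R$, so their estimate follows from \eqref{eq:main}, with $\eta=\epsilon$ included.
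\end{remark}

\begin{remark}
Section \ref{sec:examples} shows that the exponents in \eqref{eq:main} and \eqref{eq:critical} are optimal, as are the logarithm and the power $(\am+1)^{-2}$ in \eqref{eq:main}. It also shows that none of the conditions $\epsilon\geq0$, $A>1$ and, for \eqref{eq:P}, $d\leq6$ can be dropped, and that $R$ has to depend on $\Phi$. We do not treat unbounded solutions to \eqref{eq:HF} when both $\epsilon=0$ and $s>4$.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}
We fix $A_0,A_1$ with $A_W<A_0<A_1<A$ and set
\[
\theta=A_1/A\in(0,1),\qquad\tau=(A_0/A_1)^{1/2}\in(0,1).
\]
For every $n\in\R$, since $1\leq(k+1)/(j+1)\leq k-j+1$ for $0\leq j\leq k$,
\begin{equation}\label{eq:geom}
\sum_{j=0}^k\tau^{k-j}(j+1)^{-n}\leq C_n(k+1)^{-n}.
\end{equation}
We call $K$ a \emph{kernel of order} $\sigma\in(0,d)$ if
\[
T_kK(z)\leq CA_0^k|z|^{\sigma-d-k},\qquad 0<|z|<1,\ k\in\N_0 .
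\]
By Lemma \ref{lem:kernels}, $\partial_iG$ is a kernel of order $1$, and $W$ is a kernel of order $d-s$ for both couplings.

Let $S_n=\{x:\dist(x,S)<nD\}$. There is $C_g\geq1$ such that, for all $z\in S_6$,
\begin{equation}\label{eq:loc}
U=W*\big(\one_{B_{2D}(z)}\cN(\Phi)\big)+g_z,\qquad T_kg_z\leq C_g^{k+1}\quad\text{in }B_D(z),\quad k\in\N_0 .
\end{equation}
In case \eqref{eq:W}, this follows by differentiating under the integral, since $\Phi\in L^2$. In case \eqref{eq:P}, $g_z$ is harmonic in $B_{2D}(z)$, and its $L^1$ norm there is bounded uniformly in $z$ by \eqref{eq:S}.

We first estimate convolutions at a point (Lemma \ref{lem:key}), on a ball (Lemma \ref{lem:ball}), and near a singular point (Lemma \ref{lem:sing}). We then bound the solution (Lemma \ref{lem:apriori}) and, by induction, its derivatives (Proposition \ref{prop:local}).

\begin{lemma}[Bounds on derivatives of a convolution]\label{lem:key}
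Let $K$ be a kernel of order $\sigma$, $x\in\R^d$, $0<\delta\leq1/2$, and $k\in\N_0$. Let $f\in L^1(\R^d)\cap C^k(B_\delta(x))$ vanish outside $B_{1/2}(x)$, and suppose that
\[
T_jf(y)\leq F_j\left(\frac{A_1}{\delta-|y-x|}\right)^j,\qquad y\in B_\delta(x),\ 0\leq j\leq k .
\]
Then $K*f$ is of class $C^k$ near $x$, and
\begin{equation}\label{eq:key}
\left(\frac\delta{A_1}\right)^kT_k(K*f)(x)\leq C\tau^kJ_k+C\delta^\sigma\sum_{j=0}^k\frac{\tau^{k-j}F_j}{(j+1)^\sigma},
\end{equation}
where $C$ depends only on $K,A_0,A_1$, and
\[
J_k=\int_{|y-x|>\tau\delta}\left(\frac{\tau\delta}{|y-x|}\right)^k|y-x|^{\sigma-d}|f(y)|\,dy .
\]
\end{lemma}

\begin{proof}
Let $x=0$ and $\rho=\tau\delta$, so that $A_0/\rho=\tau A_1/\delta$. Define
\[
p(y)=\min(|y|/\rho,1),\qquad q(y)=1-p(y).
\]
For $t\in\R^d$ with $|t|<\rho/2$, the map $y\mapsto y+q(y)t$ is a bi-Lipschitz bijection of $\R^d$ with Jacobian $1+t\cdot\nabla q$. It is the identity outside $B_\rho$, hence it maps $B_\rho$ onto itself. Therefore
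\begin{multline}\label{eq:twist}
(K*f)(t)=\int_{|y|>\rho}K(t-y)f(y)\,dy\\
+\int_{B_\rho}K\big(p(y)t-y\big)\,f\big(y+q(y)t\big)\,\big(1+t\cdot\nabla q(y)\big)\,dy .
\end{multline}
In the second integral, $|p(y)t-y|\geq|y|/2$, and each $t$-derivative that falls on $K$ brings a factor $p(y)=|y|/\rho$. All $t$-derivatives of order at most $k$ of the integrand are thus dominated by a multiple of $|y|^{\sigma-d}$. It follows that $K*f$ is $C^k$ near $0$ and that we may differentiate under both integrals.

At $t=0$, the first integral contributes at most $C(A_0/\rho)^kJ_k$ to $T_k(K*f)$. This is the first term in \eqref{eq:key}.

For the second integral, let $\nu=1/\tau-1>0$. For $y\in B_\rho$,
\[
\frac{q(y)}{1-|y|/\delta}=1-\frac{\nu|y|/\delta}{1-|y|/\delta}\leq e^{-\nu|y|/\delta}.
\]
Hence, taking derivatives with respect to $t$ at $t=0$,
\begin{align*}
T_n\big[K(p(y)t-y)\big]&\leq C\tau^n(A_1/\delta)^n|y|^{\sigma-d},\\
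T_j\big[f(y+q(y)t)\big]&\leq F_j(A_1/\delta)^je^{-\nu j|y|/\delta}.
\end{align*}
The Jacobian is affine in $t$, with $T_0=1$ and $T_1\leq1/\rho\leq\tau A_1/\delta$. By \eqref{eq:leibniz}, $T_k$ of the integrand is at most
\[
C(A_1/\delta)^k\sum_{j=0}^k\tau^{k-j}F_j\,|y|^{\sigma-d}e^{-\nu j|y|/\delta}.
\]
We conclude by integrating, since
\[
\int_{B_\delta}|y|^{\sigma-d}e^{-\nu j|y|/\delta}dy\leq e^\nu\int_{\R^d}|y|^{\sigma-d}e^{-\nu(j+1)|y|/\delta}dy=C\frac{\delta^\sigma}{(j+1)^\sigma}.\qedhere
\]
\end{proof}

On a ball $\cB=B_\ell(z)$, we use the scale invariant seminorms
\[
[v]_k=\sup_{y\in\cB}\left(\frac{\delta_\cB(y)}{A_1}\right)^kT_kv(y),\qquad\delta_\cB(y)=\ell-|y-z| .
\]
They satisfy $[vw]_k\leq\sum_{j\leq k}[v]_j[w]_{k-j}$.

\begin{lemma}[Bounds on a ball]\label{lem:ball}
Let $\ell\leq1/4$, $k\in\N_0$, and $f\in C^k(\cB)$ with $F=\max_{j\leq k}[f]_j<\infty$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
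\item If $K$ is a kernel of order $\sigma$, then $K*(\one_\cB f)\in C^k(\cB)$ and $[K*(\one_\cB f)]_k\leq C\ell^\sigma(k+1)^{-\sigma}F$.
\item If $v$ is bounded and $\Delta v=f$ in $\cB$, then $v\in C^{k+1}(\cB)$ and $[v]_{k+1}\leq C(k+2)^{-2}([v]_0+\ell^2F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\cB$, apply Lemma \ref{lem:key} with $\delta=\delta_\cB(x)$. Since $\delta_\cB(y)\geq\delta-|y-x|$, we can take $F_j=F$. Moreover $J_k\leq C\ell^\sigma F$, and (i) follows from \eqref{eq:geom}.

For (ii), we may assume by scaling that $\ell=1/4$. The function $H=v+G*(\one_\cB f)$ is harmonic in $\cB$, and $|H|\leq[v]_0+CF$. By Lemma \ref{lem:kernels},
\[
[H]_{k+1}\leq C(A_0/A_1)^{k+1}([v]_0+F).
\]
Since $T_{k+1}w=(k+1)^{-1}\max_iT_k\partial_iw$ for any $w$, part (i) with $K=\partial_iG$ gives $[G*(\one_\cB f)]_{k+1}\leq C(k+1)^{-2}F$.
\end{proof}

When working near one singular point, we place it at the origin. For $\gamma,m\in\R$, we write $v\in\cJ^m_\gamma$ if there are $C>0$ and $R\in(0,1/8]$ such that $v$ is smooth in $B_R\setminus\{0\}$ and
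\begin{equation}\label{eq:J}
T_kv(x)\leq C\frac{A^k}{(k+1)^m}|x|^{\min(\gamma-k,0)},\qquad0<|x|<R,\ k\in\N_0 .
\end{equation}
The elementary properties of these classes are listed in Lemma \ref{lem:algebra}.

\begin{lemma}[Bounds on convolutions near a singular point]\label{lem:sing}
Let $K$ be a kernel of order $\sigma$, $\gamma>-d$, and $m\in\R$. Let $f\in L^1(\R^d)\cap\cJ^m_\gamma$ vanish outside $B_{1/4}$. Then there are $C,R'>0$ such that
\begin{equation}\label{eq:sing}
T_k(K*f)(x)\leq C\frac{A^k}{(k+1)^{m+\sigma}}\,\omega_{\gamma+\sigma-k}(|x|),\qquad0<|x|<R',\ k\in\N_0 .
\end{equation}
In particular, $K*f\in\cJ^m_\gamma$. The constants depend on $f$ only through $\|f\|_{L^1}$ and the constants in \eqref{eq:J}.
\end{lemma}

\begin{proof}
Let $R$ be as in \eqref{eq:J}, and let $\chi\in C_c^\infty(B_R)$ be equal to $1$ on $B_{R/2}$. On $B_{R/4}$ we have $T_k(K*((1-\chi)f))\leq C^{k+1}$, so this term satisfies \eqref{eq:sing} by Lemma \ref{lem:algebra}(i). We may therefore replace $f$ by $\chi f$.

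Suppose first that $\gamma\leq0$. Let $0<|x|<R/4$ and $\delta=\theta|x|$, so that $\delta/A_1=|x|/A$. For $y\in B_\delta(x)$,
\[
|y|\geq|x|-|y-x|\geq\max\left\{(1-\theta)|x|,\ \frac{\delta-|y-x|}\theta\right\}.
\]
Thus Lemma \ref{lem:key} applies with $F_j=C(j+1)^{-m}|x|^\gamma$. By \eqref{eq:geom}, the last term in \eqref{eq:key} is at most $C(k+1)^{-m-\sigma}|x|^{\gamma+\sigma}$. Using $|f(y)|\leq C|y|^\gamma$ and splitting the integral at $|y|=2|x|$, we find for each fixed $k$
\[
J_k\leq C_k\left(|x|^{\gamma+\sigma}+|x|^k\int_{2|x|}^1t^{\gamma+\sigma-k-1}dt\right)\leq C_k'\,|x|^k\omega_{\gamma+\sigma-k}(|x|).
\]
For $k>\gamma+\sigma$, the product $|x|^k\omega_{\gamma+\sigma-k}(|x|)=|x|^{\gamma+\sigma}$ does not depend on $k$. As $J_k$ is nonincreasing in $k$, the constant $C_k'$ can be chosen independent of $k$. Since $\tau^k\leq C(k+1)^{-m-\sigma}$, this proves \eqref{eq:sing}.

Suppose now that $\gamma>0$, and let $n=\lceil\gamma\rceil$. The derivatives of $f$ of order less than $n$ are bounded. Those of order $n$ belong to $\cJ^{m-n}_{\gamma-n}$, with $-1<\gamma-n\leq0$. As $d\geq2$, it follows that $f\in W^{n,1}(\R^d)$, so $\partial^\beta(K*f)=K*\partial^\beta f$ near $0$ for $|\beta|\leq n$. For $|\beta|<n$ these functions are bounded, which gives \eqref{eq:sing} for $k<n$. For $|\beta|=n$, the first case yields
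\[
T_j\partial^\beta(K*f)(x)\leq CA^j(j+1)^{n-m-\sigma}\omega_{\gamma+\sigma-n-j}(|x|).
\]
Since $T_{j+n}v=\frac{j!}{(j+n)!}\max_{|\beta|=n}T_j\partial^\beta v$, we obtain \eqref{eq:sing} for $k=j+n$.
\end{proof}

We now turn to the solution. Let $p=2d/(d-2)$ if $d\geq3$, and let $p\in(2,\infty)$ be arbitrary if $d=2$. Then $\Phi\in L^p(\R^d)$. Define
\[
I(x)=\int_{B_1(x)}|x-y|^{-s}|\Phi(y)|^2dy .
\]
By \eqref{eq:loc}, $|U|\leq C(1+I)$ in $S_6$. By Kato's inequality, Lemma \ref{lem:sub}(i), $w=|\Phi|$ satisfies
\begin{equation}\label{eq:kato}
-\Delta w+Vw\leq C(1+I)w\qquad\text{in }S_6\setminus\fC .
\end{equation}

\begin{lemma}[Bounds on the eigenfunctions and on their potentials]\label{lem:apriori}
Assume that $s\leq4$ or that $\Phi$ is bounded.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $V\geq-Cr_D^{-2}$, then, for $x\in S_4\setminus\fC$ and $0<\ell\leq r_D(x)/2$,
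\[
I(x)\leq Cr_D(x)^{-2},\qquad\|\Phi\|_{L^\infty(B_{\ell/2}(x))}\leq C\ell^{-d/p}\|\Phi\|_{L^p(B_\ell(x))}.
\]
\item If $V\geq-Cr_D^{\epsilon'-2}$ for some $\epsilon'\in(0,2]$, then $I$ and $\Phi$ are bounded in $S_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first bound $I$ in $S_5$. If $\Phi$ is bounded, so is $I$. The same holds if $s\leq2$, by Hardy's inequality for $d\geq3$ and by the H\"older and Sobolev inequalities for $d=2$.

In the remaining case, $d\geq3$ and $2<s\leq4$. The Hardy-Littlewood-Sobolev inequality gives $I\in L^{d/(s-2)}(\R^d)$, and $d/(s-2)\geq d/2$. Hence the norm of $I$ in $L^{d/2}(B_\ell(x))$ tends to zero with $\ell$, uniformly in $x$. The same is true of $r_D^{\epsilon'-2}$. Note that, under the hypothesis of (ii), \eqref{eq:kato} and Lemma \ref{lem:sub}(ii) give in all cases
\begin{equation}\label{eq:kato2}
-\Delta w\leq C\big(r_D^{\epsilon'-2}+I\big)w\qquad\text{in the whole of }S_6 .
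\end{equation}
Fix $p_1>2d/(d-s)$ and a small $\ell_0\in(0,D]$. For $x\in S_5$, let $\ell=\min(\ell_0,r_D(x)/2)$ in case (i), where $x\notin\fC$, and let $\ell=\ell_0$ in case (ii). Lemma \ref{lem:sub}(iv), rescaled to $B_\ell(x)$, gives
\[
\|w\|_{L^{p_1}(B_{\ell/2}(x))}\leq C\ell^{d/p_1-d/2}\|w\|_{L^2(B_\ell(x))}\leq C\ell^{d/p_1-d/p}.
\]
We use H\"older's inequality in $B_{\ell/2}(x)$ and Hardy's inequality outside of it:
\[
I(x)\leq C\ell^{d-s-2d/p}+C\ell^{2-s}\int_{\R^d}\frac{|\Phi(y)|^2}{|x-y|^2}dy\leq C\ell^{2-s}\leq C\ell^{-2}.
\]
This proves the bounds on $I$. The bounds on $\Phi$ now follow from Lemma \ref{lem:sub}(iii), applied after rescaling to \eqref{eq:kato} in case (i) and to \eqref{eq:kato2} in case (ii).
\end{proof}

\begin{proposition}[Bounds on derivatives of the eigenfunctions]\label{prop:local}
There is $C_0>0$ with the following property. Let $z\in S_6$ and $\ell\leq\min(D,1/C_g)$, with $\cB=B_\ell(z)$ disjoint from $\fC$. Let $M\geq1$ and $L=\exp(C_0\sqrt M)$ satisfy
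\begin{equation}\label{eq:small}
\ell^2\Big(\sup_k[V]_k+\sup_\cB I\Big)\leq M,\qquad\ell^{d-s+2}L^2\|\Phi\|_{L^\infty(\cB)}^2\leq1 .
\end{equation}
Then $\Phi$ is smooth in $\cB$, and $[\Phi]_k\leq L(k+1)^{-2}\|\Phi\|_{L^\infty(\cB)}$ for all $k\in\N_0$.
\end{proposition}

\begin{proof}
By \eqref{eq:vector} and \eqref{eq:loc}, $\Delta\Phi=(V_0+U_0)\Phi$ in $\cB$, where
\[
U_0=W*\big(\one_\cB\cN(\Phi)\big),\qquad V_0=V-\Lambda+g_z+W*\big(\one_{B_{2D}(z)\setminus\cB}\,\cN(\Phi)\big).
\]
At $y\in\cB$, $T_k$ of the last convolution is at most $C(A_0/\delta_\cB(y))^kI(y)$. Also $[g_z]_k\leq C_g$. Hence
\begin{equation}\label{eq:V0}
\ell^2[V_0]_k\leq CM\qquad\text{for all }k .
\end{equation}
Let $a=\sqrt{C_1M}$, with $C_1$ determined below, and let $C_0=5\sqrt{C_1}$, so that $L=e^{5a}$.

\textbf{Induction assumption.} We say that $H_k$ holds if $\Phi\in C^k(\cB)$ and
\[
\Sigma_k:=\sum_{j=0}^k[\Phi]_j\leq\Sigma_0\prod_{n=1}^k\Big(1+\frac{a^2}{n^2}\Big).
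\]
Since $\Phi$ and $\Delta\Phi$ are bounded in $\cB$, $\Phi$ is continuous there and $H_0$ holds.

\textbf{Induction step.} Assume $H_k$. The infinite product equals $\sinh(\pi a)/(\pi a)\leq e^{\pi a}$. Thus $\Sigma_k\leq e^{\pi a}\Sigma_0$, and $\ell^{d-s+2}\Sigma_k^2\leq1$ by \eqref{eq:small}. For $j\leq k$ we have $[\cN(\Phi)]_j\leq C\Sigma_k^2$. By Lemma \ref{lem:ball}(i), $U_0\in C^k(\cB)$ and
\[
\ell^2[U_0]_j\leq C\ell^{d-s+2}\Sigma_k^2\leq C,\qquad j\leq k.
\]
Together with \eqref{eq:V0}, this gives $\ell^2[\Delta\Phi]_j\leq CM\Sigma_k$ for $j\leq k$. By Lemma \ref{lem:ball}(ii), $\Phi\in C^{k+1}(\cB)$ and
\begin{equation}\label{eq:step}
[\Phi]_{k+1}\leq\frac{C_1M}{(k+2)^2}\,\Sigma_k,
\end{equation}
with a constant $C_1$ that does not depend on $a$, $k$, $M$, or $\cB$. This fixes $C_1$ and proves $H_{k+1}$.

Therefore \eqref{eq:step} holds for all $k$. The claim follows from $a^2e^{\pi a}\leq e^{5a}$.
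\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\textbf{A relative estimate.} In this step we only assume $\epsilon\geq0$. We show that, for all sufficiently small $R$,
\begin{equation}\label{eq:relative}
T_k\Phi(x)\leq\frac C{(k+1)^2}\left(\frac A{r_R(x)}\right)^k\sup_{B_{\theta r_R(x)}(x)}|\Phi|,\qquad x\in S_3\setminus\fC,\ k\in\N_0 .
\end{equation}
Let $\ell=\theta r_R(x)$ and $\cB=B_\ell(x)\subset S_4$. For $y\in\cB$,
\begin{equation}\label{eq:geometry}
r_D(y)\geq r_R(x)-|y-x|\geq\max\big\{(1-\theta)r_R(x),\ \delta_\cB(y)/\theta\big\}.
\end{equation}
Since $A\theta=A_1$, \eqref{eq:V} gives $[V]_k\leq C\ell^{-2}$ for all $k$. Lemma \ref{lem:apriori}(i), applied at the points of $\cB$ with radius $(1-\theta)r_R(x)/2$, gives
\[
\sup_\cB I\leq C\ell^{-2},\qquad\ell^{d/p}\|\Phi\|_{L^\infty(\cB)}\leq C\|\Phi\|_{L^p(B_R(x))}.
\]
The first condition in \eqref{eq:small} thus holds with $M$ independent of $x$ and $R$. Moreover, $\ell^{d-s+2}\|\Phi\|^2_{L^\infty(\cB)}\to0$ as $R\to0$, uniformly in $x$. This is clear if $\Phi$ is bounded. If $s\leq4$, it follows from the last display, because $d-s+2\geq2d/p$ and $\Phi\in L^p(\R^d)$. So Proposition \ref{prop:local} applies for small $R$. At the center of $\cB$, where $A_1/\delta_\cB=A/r_R(x)$, it gives \eqref{eq:relative}.

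\textbf{The exponent at a singular point.} Let now $\epsilon>0$, and place a point $\fc\in\fC\cap S_1$ at the origin. By Lemma \ref{lem:apriori}(ii), $\Phi$ and $U$ are bounded in $S_4$. Hence $\Phi\in\cJ^2_0$ by \eqref{eq:relative}, while $V\in\cJ^0_{\epsilon-2}$ by \eqref{eq:V}. The function $f=\one_{B_D}(V+U-\Lambda)\Phi$ satisfies $|f(x)|\leq C|x|^{\min(\epsilon,2)-2}$. By Lemma \ref{lem:sub}(ii), $\Delta\Phi=f$ in the whole of $B_D$. Therefore
\begin{equation}\label{eq:rep}
\partial_i\Phi=-\partial_iG*f+\partial_iH\qquad\text{in }B_D,
\end{equation}
where $H=\Phi+G*f$ is harmonic and $|H|\leq C$.

Suppose that $\Phi\in\cJ^2_\gamma$ for some $\gamma\geq0$. Then $\cN(\Phi)\in\cJ^2_\gamma$ by Lemma \ref{lem:algebra}, and $U\in\cJ^2_\gamma$ by \eqref{eq:loc} and Lemma \ref{lem:sing}. Using Lemma \ref{lem:algebra} again,
\[
f\in\cJ^0_{\gamma'},\qquad\gamma'=\min(\gamma,\epsilon-2)>-d .
\]
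Lemma \ref{lem:sing} with $K=\partial_iG$ and \eqref{eq:rep} give $T_k\partial_i\Phi\leq CA^k(k+1)^{-1}\omega_{\gamma'+1-k}(|x|)$ near $0$. As $\Phi$ is bounded, it follows that, near $0$,
\begin{equation}\label{eq:boot}
T_k\Phi(x)\leq C\frac{A^k}{(k+1)^2}\,\omega_{\gamma'+2-k}(|x|),\qquad k\in\N_0 .
\end{equation}
If $\gamma<\epsilon-2$, then $\gamma'=\gamma$ and \eqref{eq:boot} implies $\Phi\in\cJ^2_{\gamma+1}$. Starting from $\gamma=0$, we reach $\gamma\geq\epsilon-2$ in finitely many steps. Then $\gamma'+2=\epsilon$, and \eqref{eq:boot} is \eqref{eq:main} on a punctured ball $B_R(\fc)\setminus\{\fc\}$.

\textbf{Conclusion.} None of the constants or radii above depends on $\fc$. Decrease $R$ so that \eqref{eq:relative} holds. At the points of $S$ with $\dist(x,\fC)\geq R$, we have $r_R(x)=R$ and $R^{-k}\leq R^{-\epsilon}\omega_{\epsilon-k}(R)$. There, \eqref{eq:main} follows from \eqref{eq:relative} and the boundedness of $\Phi$ in $S_4$.
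\end{proof}

\subsection{Proofs of Theorems \ref{th:converse} and \ref{th:critical} and of Corollary \ref{cor:HF}}
For the statements about a single point $\fc$, we take $\fc=0$ and $S=B_D$.

\begin{proof}[Proof of Theorem \ref{th:converse}]
We have $\Phi\in\cJ^m_\epsilon$, hence $\Delta\Phi\in\cJ^{m-2}_{\epsilon-2}$. By \eqref{eq:loc} and Lemmas \ref{lem:sing} and \ref{lem:algebra}, $U\Phi\in\cJ^m_\epsilon\subset\cJ^{m-2}_{\epsilon-2}$. Choose $i$ with $\phi_i(0)\neq0$. By Lemma \ref{lem:algebra}, $1/\phi_i\in\cJ^m_\epsilon$ and
\[
V=\lambda_i+\frac{\Delta\phi_i-(U\Phi)_i}{\phi_i}\in\cJ^{m-2}_{\epsilon-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:critical}]
(i) Lemma \ref{lem:apriori}(i) gives $|\Phi|\leq Cr_D^{-d/p}$ in $S_4\setminus\fC$. We insert this in \eqref{eq:relative} and use \eqref{eq:geometry}, taking $p$ large if $d=2$.

(ii) By \eqref{eq:relative}, it suffices to show that $w=|\Phi|\leq C|x|^\eta$ near $0$. By \eqref{eq:kato}, $\cL w\leq0$ in a punctured ball, where
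\[
\cL=-\Delta+\mu|x|^{-2}-Q,\qquad Q=C\big(1+|x|^{\epsilon'-2}+I\big).
\]
With $\eta_-=2-d-\eta$, we have $\eta_-<1-d/2<\eta$ and
\begin{equation}\label{eq:powers}
\cL|x|^t=\big((\eta-t)(t-\eta_-)-|x|^2Q\big)|x|^{t-2}.
\end{equation}
By Lemma \ref{lem:apriori}(i), $w=o(|x|^{-d/p})$ as $x\to0$. We claim that $|x|^2Q\to0$. As seen in the proof of that lemma, either $I$ is bounded, or $d\geq3$ and $2<s\leq4$. In the latter case, $w^2=o(|x|^{2-d})$, and the claim follows from the identity
\begin{equation}\label{eq:riesz}
\int_{\R^d}|x-y|^{-s}|y|^{-b}dy=C_b|x|^{d-s-b},\qquad d-s<b<d,
\end{equation}
with $b=d-2$.

Fix $t_0\in(\eta_-,1-d/2)$ and let $h=|x|^{t_0}$. Then $\cL h\geq0$ near $0$ by \eqref{eq:powers}, and $w=o(h)$ (if $d=2$, take $p$ large). For $t_1\in(1-d/2,\eta)$ we also have $\cL|x|^{t_1}\geq0$ near $0$, so $w\leq C|x|^{t_1}$ by Lemma \ref{lem:sub}(v). Taking $t_1$ close to $1-d/2$ and using \eqref{eq:riesz} with $b=-2t_1$ if $I$ is unbounded, we find $\beta>0$ such that $Q\leq C|x|^{2\beta-2}$. Let $\psi=|x|^\eta-|x|^{\eta+\beta}$. Near $0$, $\psi>0$ and
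\[
\cL\psi\geq\beta(\eta+\beta-\eta_-)|x|^{\eta+\beta-2}-C|x|^{\eta+2\beta-2}\geq0 .
\]
A second application of Lemma \ref{lem:sub}(v) gives $w\leq C|x|^\eta$.

(iii) The potential is bounded below, so $\Phi$ and $I$ are bounded near $0$ by Lemma \ref{lem:apriori}(ii). By \eqref{eq:kato}, $\cL w\leq0$ in a punctured ball, now with $\cL=-\Delta+\frac\mu2|x|^{\epsilon-2}$. Let $\psi=\exp(-\kappa_0|x|^{\epsilon/2})$, with $\kappa_0>0$ and $\kappa_0^2\epsilon^2<2\mu$. Then
\[
\Delta\psi/\psi=\tfrac14\kappa_0^2\epsilon^2|x|^{\epsilon-2}+O(|x|^{\epsilon/2-2}),
\]
so $\cL\psi\geq0$ near $0$. Also $\cL|x|^{-1}\geq0$ near $0$. By Lemma \ref{lem:sub}(v), $w\leq C\psi$.

Let $0<\theta'\leq\min(\theta,1/2)$ and $\cB=B_{\theta'|x|}(x)$, with $|x|$ small. On $\cB$ we have $|x|/2\leq|y|\leq2|x|$ and $\delta_\cB(y)\leq\theta|y|$, so $[V]_k\leq C|x|^{\epsilon-2}$. The first condition in \eqref{eq:small} holds with $M=C(1+\theta'^2|x|^\epsilon)$, and then
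\[
L\|\Phi\|_{L^\infty(\cB)}\leq C\exp\big((C\theta'-2^{\epsilon/2}\kappa_0)|x|^{\epsilon/2}\big),
\]
with $C$ independent of $\theta'$. Fix $\theta'$ so small that $\kappa=2^{\epsilon/2}\kappa_0-C\theta'>0$. The second condition in \eqref{eq:small} then holds for small $|x|$, and Proposition \ref{prop:local} gives the claim at the center of $\cB$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HF}]
Since $W\geq0$ and $\cN(\Phi)$ is positive semidefinite, $\Phi\cdot U\Phi\geq0$. By Lemma \ref{lem:sub}(i) and (ii), $-\Delta|\Phi|\leq(|V|+|\Lambda|)|\Phi|$ in $\R^d$. For some $q>d/2$, the $L^q$ norms of $V$ on unit balls are uniformly bounded. So $\Phi$ is bounded by Lemma \ref{lem:sub}(iii), and Theorem \ref{th:main} applies with $S=\R^d$.

By Lemma \ref{lem:kernels}, $V_C$ satisfies \eqref{eq:V} with $\epsilon=1$ and any $A>1$. It remains to remove the logarithm for $\am=1$. Near $\fc=0$, \eqref{eq:main} gives $\Phi(x)-\Phi(0)=O(|x|\,|\log|x||)$. Since $\Delta|x|=(d-1)/|x|$, the Laplacian of $\Phi+Z_\fc\Phi(0)|x|/(d-1)$ is $O(|\log|x||)$. This function is therefore $C^1$ near $0$, and $\nabla\Phi$ is bounded.
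\end{proof}

\subsection{Optimality}\label{sec:examples}
In all the examples, $N=1$, $\fC=\{0\}$, and the coupling is \eqref{eq:P}. In Examples \ref{ex:exponent} to \ref{ex:A}, we take $c^{11}_{11}=0$, as in the Hartree-Fock equation for one electron.

In the first three, $\lambda_1=0$, $\phi=e^h$, and $V=\Delta h+|\nabla h|^2$; we write $\jx=(1+|x|^2)^{1/2}$. The potential then extends holomorphically to the complex balls of radius $c\min(|x|,1)$ centered at the real points $x\neq0$, for a small $c>0$. The extension is bounded away from the origin. Near the origin, it is the sum of a function analytic at $0$ and of a term $O(|x|^{\epsilon-2})$. Cauchy's estimates thus give \eqref{eq:V} for some $A$.

\begin{example}[The exponent and the logarithm]\label{ex:exponent}
Let $\epsilon>0$ and $h=P\jx^{-2\epsilon}-\jx$. Here $P=|x|^\epsilon$ if $\epsilon$ is not an integer, and $P=\operatorname{Re}\big((x_1+ix_2)^\epsilon\big)\log|x|$ otherwise. In both cases $\Delta P$ is homogeneous of degree $\epsilon-2$. The leading singular term of $\phi$ is $P/e$. For each $k\geq\epsilon$, $|\partial_1^k\phi(te_1)|$ is therefore comparable to $\omega_{\epsilon-k}(t)$ as $t\to0^+$.
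\end{example}

\begin{example}[Critical potentials]
For $\eta>1-d/2$ and $h=\eta\log|x|-\jx$, we have $\phi\in H^1(\R^d)$ and $V=\eta(\eta+d-2)|x|^{-2}+O(1)$. So the exponent in Theorem \ref{th:critical}(ii) is attained, and no exponent larger than $1-d/2$ is possible in part (i). For $d=2$, the choice $h=\frac13\log\log(e+|x|^{-2})-\jx$ gives an unbounded solution, which excludes $\eta=0$.
\end{example}

\begin{example}[Failure for $\epsilon<0$]
Let $\epsilon<0$ and $h=(2-\epsilon)\log|x|-x_1^2|x|^{\epsilon/2-2}-\jx$. Then $\phi\in H^1(\R^d)$. As $t\to0^+$,
\[
t^{\epsilon-2}\phi\big(te_2+\zeta t^{1-\epsilon/4}e_1\big)\longrightarrow e^{-1-\zeta^2}
\]
locally uniformly in $\zeta\in\mathbb C$. Hence $|\partial_1^{2k}\phi(te_2)|$ is comparable to $t^{2-\epsilon+k\epsilon/2-2k}$ for each $k$. There is thus no $\eta\in\R$ such that $\dalpha\phi=O(|x|^{\eta-\am})$ for all $\alpha$, even with constants depending arbitrarily on $\alpha$.
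\end{example}

\begin{example}[The growth constant and the power of $\am+1$]
Let $d=2$, $A>1$, and $V=\operatorname{Re}\big((Ax_1+ix_2)^{-1}\big)$. Then $T_kV\leq A^k|x|^{-1-k}$, with equality for $x_1=0$ and $k$ odd. This potential is form compact with respect to $-\Delta$, homogeneous of degree $-1$, and negative in a half-plane. So $-\Delta+V$ has a ground state, which is continuous and strictly positive by Harnack's inequality. It satisfies \eqref{eq:main} with $\epsilon=1/2$, say. By Theorem \ref{th:converse}, it does not satisfy that estimate with a smaller $A$, nor with $(\am+1)^m$, $m>2$, in the denominator.
\end{example}

\begin{example}[Failure for $A=1$]\label{ex:A}
Let $d=3$, $V=-1/|x|$, and $\phi=e^{-|x|/2}$. By Lemma \ref{lem:kernels}, \eqref{eq:V} holds with $A=1$ and any $\epsilon\in(0,1]$. For a small $t>0$, let $g(\zeta)=\phi(te_2+\zeta e_1)=\exp(-\frac12\sqrt{t^2+\zeta^2})$. Estimate \eqref{eq:main} with $A=1$ would imply that $g'$ grows at most logarithmically as $|\zeta|\to t^-$. But $|g'(\zeta)|$ grows like $(t-|\zeta|)^{-1/2}$ along the imaginary axis.
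\end{example}

\begin{example}[Failure for $d\geq7$]
Let $d\geq7$, $n=d-4$, $c^{11}_{11}=-1$, $\lambda_1=0$, and $\varrho=|x|$. Define
\[
u=\frac{2n}{\varrho^2(1+\varrho^2)^{n/2}},\qquad\phi=\frac{\psi(\varrho)}{\varrho^2},\qquad\psi(\varrho)=\frac n{\sqrt{2\pi}}\,\frac{(2+d\varrho^2)^{1/2}}{(1+\varrho^2)^{d/4}} .
\]
For radial $v$, $\Delta(\varrho^{-2}v)=\varrho^{-2}\big(v''+(n-1)v'/\varrho-2nv/\varrho^2\big)$. This gives $-\Delta u=4\pi\phi^2$ and $-\Delta\phi+V\phi-u\phi=0$, with
\[
V=\frac{\psi''+(n-1)\psi'/\varrho}{\psi}+2n\,\frac{(1+\varrho^2)^{-n/2}-1}{\varrho^2}.
\]
Since $d\geq7$, $\phi\in H^1(\R^d)$ and both equations hold across the origin. The potential is bounded and holomorphic in a complex strip around $\R^d$, so it satisfies \eqref{eq:V} for every $\epsilon$, with some $A$. Yet $\phi$ is unbounded. A translation moves its singularity to any point outside $\fC$.
\end{example}

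\begin{example}[The radius $R$]
Let $d=6$, $V=0$, $c^{11}_{11}=-1$, and $\lambda_1=0$. For all $t>0$ and $x_0\in\R^6$, the functions $u=24t^2(1+t^2|x-x_0|^2)^{-2}$ and $\phi=u/\sqrt{4\pi}$ form a solution. Its Taylor series at $x_0$ has radius of convergence $1/t$ along each axis. Hence $R$ cannot be chosen independently of the solution.
\end{example}

\appendix
\section{Technical tools}\label{app}

\subsection{Weighted analytic classes}
The classes $\cJ^m_\gamma$ of \eqref{eq:J} are non-homogeneous weighted analytic classes, as in \cite{CDN,MM}, in which the growth constant $A$ is kept fixed.

\begin{lemma}\label{lem:algebra}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $T_kv\leq C_*^{k+1}$ near $0$ for all $k$, then $v\in\cJ^m_\gamma$ for all $\gamma,m$.
\item Let $m\geq2$, $0\leq m'\leq m$, $\gamma\geq0$, and $\gamma'\leq\gamma$. If $v\in\cJ^m_\gamma$ and $w\in\cJ^{m'}_{\gamma'}$, then $vw\in\cJ^{m'}_{\gamma'}$.
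\item Let $m\geq2$ and $\gamma>0$. A scalar $v\in\cJ^m_\gamma$ extends continuously to $0$, and $1/v\in\cJ^m_\gamma$ if $v(0)\neq0$.
\end{enumerate}
In \textup{(i)} and \textup{(ii)}, the constants and radii depend on the functions only through those in the hypotheses.
\end{lemma}

\begin{proof}
(i) For $k>\gamma$ and $|x|\leq1/(2C_*)$, we have $C_*^k|x|^{k-\gamma}\leq C_*^\gamma2^{\gamma-k}$. Only finitely many other $k$ remain.

(ii) Checking the four possible cases, we find
\[
\min(\gamma-i,0)+\min(\gamma'-j,0)\geq\min(\gamma'-i-j,0),\qquad i,j\in\N_0.
\]
If $i+j=k$, then $(i+1)^{-m}(j+1)^{-m'}\leq C(k+1)^{-m'}(\min(i,j)+1)^{-m}$. We sum over $i$ and use \eqref{eq:leibniz}.

(iii) Integrating the bound on $\nabla v$ along rays and circles shows that $v$ has a limit at $0$, and that $|v(x)-v(0)|\leq C|x|^{\min(\gamma,1)}$. Let $\|w\|$ be the best constant in \eqref{eq:J} with $R=1$. This norm is complete, and $\|w_1w_2\|\leq C\|w_1\|\|w_2\|$ by the proof of (ii). For small $t>0$, the function $w_t(x)=1-v(tx)/v(0)$ satisfies $\|w_t\|\leq Ct^{\min(\gamma,1)}$. Hence $\sum_nw_t^n$ converges in this norm for $t$ small enough, and its sum is $v(0)/v(t\,\cdot)$.
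\end{proof}

\subsection{Kernels and harmonic functions}

\begin{lemma}\label{lem:kernels}
Let $A_0>1$ and $b\in\R$. For $z\neq0$ and $k\in\N_0$,
\[
T_k\big(|z|^b\big)+T_k\big(z_i|z|^{b-1}\big)\leq CA_0^k|z|^{b-k},\qquad T_k\big(|z|^{-1}\big)\leq|z|^{-1-k}.
\]
If $H$ is harmonic in $B_\delta(x)$, then $T_kH(x)\leq C(A_0/\delta)^k\sup_{B_\delta(x)}|H|$.
\end{lemma}

\begin{proof}
The norm of a symmetric multilinear form on a Euclidean space is attained on the diagonal \cite{Banach}. It is therefore enough to bound the Taylor coefficients of $t\mapsto v(z+t\xi)$ for unit vectors $\xi$. We have $|z+t\xi|^2=(t-t_0)(t-\overline{t_0})$ with $|t_0|=|z|$. The powers of $|z+t\xi|$ thus extend holomorphically to $|t|<|z|$, and Cauchy's estimate on $|t|=|z|/A_0$ gives the first bound. The second holds because the Legendre polynomials are bounded by $1$ on $[-1,1]$. For the last, apply the same Cauchy estimate to the Poisson kernel $(1-t^2)|t\xi-\zeta|^{-d}$, $|\zeta|=1$, and rescale.
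\end{proof}

\subsection{Local estimates for subsolutions}
The following facts are classical. Differential inequalities are meant in the sense of distributions.

\begin{lemma}\label{lem:sub}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\Phi\in H^1_{\mathrm{loc}}$ and $\Delta\Phi\in L^1_{\mathrm{loc}}$ on an open set, then $\Delta|\Phi|\geq\one_{\{\Phi\neq0\}}|\Phi|^{-1}\Phi\cdot\Delta\Phi$ there.
\item Let $\Omega$ be open, $w\in H^1_{\mathrm{loc}}(\Omega)$, and $f\in L^1_{\mathrm{loc}}(\Omega)$. If $-\Delta w\leq f$ in $\Omega\setminus\fC$, then $-\Delta w\leq f$ in $\Omega$.
\item Let $0\leq w\in H^1(B_1)$ and $-\Delta w\leq Qw$, with $\|Q\|_{L^q(B_1)}\leq M$ and $q>d/2$. Then $\|w\|_{L^\infty(B_{1/2})}\leq C(d,q,M)\|w\|_{L^2(B_1)}$.
\item Let $d\geq3$ and $2\leq p_1<\infty$. There is $\kappa=\kappa(d,p_1)>0$ such that, if $0\leq w\in H^1(B_1)$ and $-\Delta w\leq(M+Q)w$, with $M\geq0$ constant and $\|Q\|_{L^{d/2}(B_1)}\leq\kappa$, then $\|w\|_{L^{p_1}(B_{1/2})}\leq C(d,p_1,M)\|w\|_{L^2(B_1)}$.
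\item On $\{0<|x|\leq R\}$, let $\cL=-\Delta+Z$ with $Z$ locally bounded, let $h,\psi$ be smooth and positive, and let $w\geq0$ be locally Lipschitz. If $\cL h\geq0$, $\cL\psi\geq0$, $\cL w\leq0$, and $w=o(h)$ as $x\to0$, then $w\leq C\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) is Kato's inequality \cite{Kato}, whose proof through $(|\Phi|^2+t^2)^{1/2}$ is unchanged for vector valued functions. For (ii), points have zero capacity for $d\geq2$. We can thus multiply a test function by cutoffs $\chi_n$ vanishing near $\fC$, with $0\leq\chi_n\leq1$, $\chi_n\to1$ almost everywhere, and $\nabla\chi_n\to0$ in $L^2_{\mathrm{loc}}$, and pass to the limit. Item (iii) is \cite[Theorem 4.1]{HL}.

Item (iv) is the argument of Brezis and Kato \cite{BK}. Let $\beta\geq0$, $w_n=\min(w,n)$, and $\chi\in C_c^\infty(B_1)$. Testing with $\chi^2ww_n^{2\beta}$ and using Sobolev's inequality gives, with $p=2d/(d-2)$,
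\[
\|\chi ww_n^\beta\|_{L^p}^2\leq C_\beta\int\big(|\nabla\chi|^2+M\chi^2\big)w^{2\beta+2}+C_\beta\|Q\|_{L^{d/2}}\|\chi ww_n^\beta\|_{L^p}^2 .
\]
For small $\kappa$, we absorb the last term and let $n\to\infty$. This raises the exponent of integrability from $2(\beta+1)$ to $p(\beta+1)$, and finitely many steps reach $p_1$.

For (v), choose $C$ such that $w\leq C\psi$ on $|x|=R$. The function $v=(w-C\psi)/h$ satisfies $-\operatorname{div}(h^2\nabla v)+(h\,\cL h)v\leq0$ and $\limsup_{x\to0}v\leq0$. The weak maximum principle on annuli gives $v\leq0$.
\end{proof}

\end{document}
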